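\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\bn{{\bf n}}
\def\D{{\mathcal D}}
\def\eps{\varepsilon}
\def\supp{{\rm supp\,}}
\def\dist{{\rm dist}}
\def\Op{{\rm Op}_h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Simultaneous Boundary Observation of Waves with Different Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether several wave equations with different speeds can be exactly
controlled, in the natural space, by one and the same scalar Dirichlet control.
On an interval or in a ball the answer is negative for almost all speeds.
We prove that it is positive in a generic strictly convex domain of any
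dimension $d\ge2$, for any number of equations, provided that the ratios of
consecutive speeds are large and no two equations share an eigenfrequency.
For two waves in a generic ellipse it is positive for every ratio outside a
countable set. The proofs separate the defect measures of the components, first
by means of the billiard dynamics, and then at a finer scale near the bouncing
ball orbits.
\end{abstract}

\subjclass{93B05, 93B07, 35L05, 35A27}
\keywords{simultaneous control, boundary observability, semiclassical measures,
billiards}

\maketitle

\section{Introduction}

Simultaneous control of waves was studied by Lions \cite[Ch.~V]{Lio} and Haraux
\cite{Har}; a survey is given in \cite{Teb2}. The task is to steer several
equations by a single control. By duality, one has to recover the energy of
every component of the adjoint system from an observation of their sum.

For different speeds and a \emph{distributed} control the problem is well
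understood \cite{Teb,LZ,Laz,Niu}. In particular, by Niu \cite{Niu}, any number
of waves with distinct constant speeds can be controlled from a region that
satisfies the geometric control condition of \cite{BLR}. The mechanism, used in
\cite{LZ} and isolated by Lazar \cite{Laz}, is that the defect measure of each
component lives on its own characteristic set. These sets are disjoint, so the
components cannot cancel each other.

For a \emph{boundary} control this separation is lost. The trace of a wave with
speed $c$ and time frequency $\tau$ may oscillate at any tangential frequency
in the ball $c|\eta|\le|\tau|$, and such balls are nested. Cancellation does
occur: two strings are simultaneously controllable only in smaller spaces,
which depend on the arithmetic of their travel times \cite{AT}. In higher
dimension the known results concern mainly coupled waves with equal speeds.
There one boundary control may suffice if the components are taken in spaces of
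different regularity \cite{AL}, whereas in the natural space as many controls
as equations are needed \cite{LR}. As far as we know, it has been an open
question whether there is any domain in which two waves with different speeds
can be exactly controlled by one Dirichlet control.

We show that a generic strictly convex domain in $\R^d$, $d\ge2$, has this
property, with no loss of derivatives, for any number of waves with well
separated speeds. For two waves in a generic ellipse we remove the assumption
that the speeds are well separated. A related influence of the geometry was
found by Boyer and Olive \cite{BO} for a parabolic system on a rectangle.

Our starting point is the separation argument of \cite{Laz}, applied to the
semiclassical measures of the normal derivatives \cite{GL}. If the sum of these
derivatives tends to zero, the support of each measure is covered by the other
supports. Each support is also invariant under its own rescaled billiard map.
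We show that the two constraints leave only the bouncing ball orbits. (Rays of
normal incidence play a similar exceptional role in thermoelasticity
\cite{LeZ}.) Those orbits are common to all the speeds, so no argument based on
rays alone can exclude them. We magnify them by a two-microlocal construction
in the spirit of \cite{FK}, and find that the components separate again at the
new scale.

Section \ref{general} contains the result for general domains. It is stated in
Subsection \ref{statement} and proved in the subsections that follow. Section
\ref{ellipse} treats the ellipse. The last section lists the questions that our
method leaves open.

\section{Boundary observation of waves with separated speeds}
\label{general}

\subsection{Simultaneous observability}
\label{statement}

Let $\Omega\subset\R^d$, $d=n+1\ge2$, be a bounded \emph{strictly convex}
domain. By this we mean that its boundary $\Gamma$ is $C^\infty$ and has a
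positive definite second fundamental form. The outer unit normal is denoted by
$\bn$. Given $N\ge2$, speeds $0<c_1<\dots<c_N$ and a matrix
$V\in L^\infty(\Omega;\C^{N\times N})$, we consider the system
\begin{equation}
\label{system}
\begin{split}
\partial_{tt}u_j-c_j^2\Delta u_j+\textstyle\sum_l V_{jl}u_l&=0
 \quad\hbox{in } \R\times\Omega,\\
u_j&=0\quad\hbox{on }\R\times\Gamma,\\
(u_j,\partial_tu_j)|_{t=0}&=(u_j^0,u_j^1),\qquad j=1,\dots,N.
\end{split}
\end{equation}
The main case is the uncoupled one, $V=0$. We write $z$ for the vector of
initial data, and set
$$
X=\big(H^1_0(\Omega)\times L^2(\Omega)\big)^N,\qquad
X_{-1}=\big(L^2(\Omega)\times H^{-1}(\Omega)\big)^N .
$$
The observed quantity is $\sum_j\theta_j\partial_\bn u_j$, with fixed weights
$\theta_j\in\R\setminus\{0\}$. By hidden regularity \cite{LLT}, its norm in
$L^2((0,T)\times\Gamma)$ is at most $C_T\|z\|_X$.

Let $B=\{(x,\zeta)\in T^*\Gamma:|\zeta|<1\}$. A point $(x,\zeta)\in B$
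determines the ray which enters $\Omega$ at $x$ and whose unit direction has
tangential component $\zeta$. This ray meets $\Gamma$ again at a point $x'$,
with tangential component $\zeta'$. The \emph{billiard map} is the
diffeomorphism $\beta(x,\zeta)=(x',\zeta')$ of $B$.

A \emph{double normal} is a chord orthogonal to $\Gamma$ at both ends. Let
$\D\subset\Gamma$ be the set of endpoints of double normals. For $p\in\D$ the
point $(p,0)$ is fixed by $\beta^2$, and the symplectic matrix
$P=d\beta^2(p,0)$ has eigenvalues $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$.
We call $\Omega$ \emph{non-resonant} if for every $p\in\D$
\begin{equation}
\label{nonres}
\lambda_1^{m_1}\cdots\lambda_n^{m_n}\ne1,\qquad m\in\Z^n\setminus\{0\}.
\end{equation}
This property is generic (Lemma \ref{generic}). We begin with an estimate up to
a compact term.

\begin{proposition}
\label{weak}
Let $\Omega$ be non-resonant. There is a number $\rho_0=\rho_0(\Omega,N)$ with
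the following property. If $c_{j+1}\ge\rho_0c_j$ for $j=1,\dots,N-1$, then
there is a time $T$ such that, for every $V$, the solutions of \eqref{system}
satisfy
\begin{equation}
\label{weak-ineq}
\|z\|_X^2\le C_V\left(\int_0^T\!\!\int_\Gamma
\Big|\sum_{j}\theta_j\partial_\bn u_j\Big|^2dS\,dt+\|z\|_{X_{-1}}^2\right).
\end{equation}
\end{proposition}

The proof is completed in Subsection \ref{final}. The compact term is removed
in the usual way \cite{BLR}. Let $\gamma_1\le\gamma_2\le\dots$ be the Dirichlet
eigenvalues of $-\Delta$ in $\Omega$.

\begin{theorem}
\label{strong}
Let $\Omega$, $c_j$ and $T$ be as in Proposition \ref{weak}, and let $T'>T$.
The inequality
\begin{equation}
\label{strong-ineq}
\|z\|_X^2\le C\int_0^{T'}\!\!\int_\Gamma
\Big|\sum_{j}\theta_j\partial_\bn u_j\Big|^2dS\,dt
\end{equation}
holds for all solutions of \eqref{system} if and only if no Dirichlet
eigenfunction $(\phi_1,\dots,\phi_N)$ of the operator
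$-{\rm diag}(c_j^2)\Delta+V$ satisfies
$\sum_j\theta_j\partial_\bn\phi_j=0$ on $\Gamma$.

In particular, \eqref{strong-ineq} holds for $V=0$ whenever the ratios
$c_j/c_l$, $j\ne l$, avoid the countable set
$\{\sqrt{\gamma_m/\gamma_{m'}}\}$.
\end{theorem}

\noindent{\bf Proof:}
An eigenfunction with zero observation obviously violates \eqref{strong-ineq}.
Assume that there is none. Let $\mathcal A$ be the generator of \eqref{system}
in $X$, and let $\mathcal N$ be the space of data whose observation vanishes on
$(0,T')$. By \eqref{weak-ineq} and the compactness of $X\subset X_{-1}$, this
space has finite dimension.

For $z\in\mathcal N$ and small $\eps>0$, the quotients
$(e^{\eps\mathcal A}z-z)/\eps$ are bounded in $X_{-1}$, and their observation
vanishes on $(0,T'-\eps)$. By \eqref{weak-ineq} they are bounded in $X$. Hence
$z\in D(\mathcal A)$ and $\mathcal Az\in\mathcal N$. A non-trivial $\mathcal N$
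would thus contain an eigenvector of $\mathcal A$, which we have excluded.

If \eqref{strong-ineq} failed, there would be unit vectors of $X$ whose
observations tend to zero. Their weak limits belong to $\mathcal N=\{0\}$. So
they tend to zero in $X_{-1}$, in contradiction with \eqref{weak-ineq}.

For $V=0$ and the stated ratios, an eigenfunction has only one non-zero
component. Its normal derivative does not vanish identically, by Rellich's
identity.
\hfill$\Box$

\medskip
Some assumption on the domain is necessary, however large the ratio of speeds.

\begin{example}
Let $\Omega$ be the unit ball, $N=2$, $V=0$, and let $c_2/c_1$ be irrational.
The radial Dirichlet eigenfunctions $\phi_m$ have frequencies
$k_m=\pi(m+\frac{d-3}4)+o(1)$. If we normalise them by $\partial_\bn\phi_m=1$,
then $\|\nabla\phi_m\|^2=|\Gamma|/2$ by Rellich's identity. Kronecker's theorem
gives $m,m'\to\infty$ with $c_1k_m-c_2k_{m'}\to0$. The solutions
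$$
u_1=\theta_2e^{ic_1k_mt}\phi_m,\qquad u_2=-\theta_1e^{ic_2k_{m'}t}\phi_{m'}
$$
then violate \eqref{weak-ineq} for every $T$. The same argument applies to an
interval.
\end{example}

\begin{remark}
We record the meaning of \eqref{strong-ineq} in control theory.
\begin{itemize}
\item Put $b_j=\theta_j/c_j^2$. By the Hilbert uniqueness method \cite{Lio},
\eqref{strong-ineq} is equivalent to the exact controllability in $X_{-1}$, at
time $T'$, of
$$
\partial_{tt}y_j-c_j^2\Delta y_j+\textstyle\sum_l\overline{V_{lj}}\,y_l=0,
\qquad y_j|_\Gamma=b_jf,
$$
by one scalar control $f\in L^2((0,T')\times\Gamma)$. This is the same state
space as the one reached with $N$ independent controls.
\item The weak estimate \eqref{weak-ineq}, which needs no arithmetic condition
on the speeds, gives the same conclusion up to a finite-dimensional subspace.
\end{itemize}
\end{remark}

\subsection{Bouncing ball orbits}
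\label{orbits}

Let $[p,q]$ be a double normal of length $L$. We use Euclidean coordinates
$(s,x_d)\in\R^n\times\R$ in which it lies on the $x_d$-axis. Then $s$ is a
chart of $\Gamma$ near $p$ and near $q$. Let ${\rm II}_p,{\rm II}_q$ be the
second fundamental forms, and put $G_p=I-L\,{\rm II}_p$ and
$G_q=I-L\,{\rm II}_q$.

To first order, the direction of the chord from $s$ to $s'$ has horizontal part
$(s'-s)/L$. Hence $\zeta=(s'-G_ps)/L$ and $\zeta'=(G_qs'-s)/L$, that is,
\begin{equation}
\label{dbeta}
d\beta(p,0)=\begin{pmatrix}G_p&L\,I\\ (G_qG_p-I)/L&G_q\end{pmatrix}.
\end{equation}
Multiplying by the corresponding matrix at $q$, we get
\begin{equation}
\label{P}
P=\begin{pmatrix}2G_qG_p-I&2L\,G_q\\ 2G_p(G_qG_p-I)/L&2G_pG_q-I\end{pmatrix}.
\end{equation}
We write $(\sigma,\zeta)$ for the vectors on which $P$ acts, and set
$R(\sigma,\zeta)=(\sigma,-\zeta)$. Reversibility of the billiard gives
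$RPR=P^{-1}$. So $P+P^{-1}$ is block diagonal, and the numbers
$(\lambda_i+\lambda_i^{-1}+2)/4$ are the eigenvalues of $G_qG_p$. Under
\eqref{nonres} we have $\lambda_i\ne\pm1$. Therefore $G_p$, $G_q$ and
$G_qG_p-I$ are invertible. Moreover, all non-zero powers of $P$ have simple
eigenvalues.

We describe a strictly convex domain by its support function
$H\in C^\infty({\rm S}^n)$. These functions form the open set
$\{\nabla^2H+H\,I>0\}$. The following fact is of a familiar type
(cf.~\cite{PS}).

\begin{lemma}
\label{generic}
Non-resonant domains form a residual subset of the strictly convex ones.
\end{lemma}

\noindent{\bf Proof:}
Double normals correspond to the critical points $\pm\omega$ of the width
$H(\omega)+H(-\omega)$. For an open dense set of $H$ the width is a Morse
function, so there are finitely many critical points, depending continuously on
$H$. Add to $H$ a small function which vanishes at these points together with
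its gradient. This keeps the double normals, and changes the matrices
${\rm II}^{-1}=\nabla^2H+H\,I$ at their endpoints freely and independently.

Fix $m\ne0$. The condition that $\lambda^m=1$ for some labelling of the
eigenvalues is a polynomial equation in $(G_p,G_q)$. Diagonal matrices show
that this equation is not trivial. Hence it fails at all $p\in\D$ for an open
dense set of $H$, and we intersect these sets over $m$.
\hfill$\Box$

\medskip
An invertible matrix acts on the sphere ${\rm S}^{2n-1}$ through its action on
rays. We identify subsets of the sphere with cones.

\begin{lemma}
\label{geometry}
Let $\Omega$ be non-resonant and $p\in\D$.
\begin{itemize}
\item[a)] The set $\D$ is finite, and $\dist(x,\D)\le C(|\zeta|+|\zeta'|)$
whenever $\beta(x,\zeta)=(x',\zeta')$. If $x=p$ and $\zeta\ne0$ is small, then
$x'\notin\D$ and $\zeta'\ne0$.
\item[b)] The closure of any non-zero bounded orbit $\{P^mz\}_{m\in\Z}$
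contains points $(\sigma,\zeta)$ with $\sigma\ne0$ and with $\zeta\ne0$
arbitrarily small.
\item[c)] A finite $P$-invariant measure on ${\rm S}^{2n-1}$ gives no mass to
$\{\sigma=0\}\cup\{\zeta=0\}$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:}
a) The zero set of $(x,\zeta)\mapsto(\zeta,\zeta')$ is $\D\times\{0\}$. By
\eqref{dbeta} and the invertibility of $G_qG_p-I$, this map is a local
diffeomorphism at each zero. Compactness gives the first two claims. For $x=p$
we have $s'=L\zeta+O(|\zeta|^2)$ and $\zeta'=G_q\zeta+O(|\zeta|^2)$, which
gives the last one.

b) The orbit lies in the sum of the real planes $E_i$ associated with the
unimodular eigenvalues. By \eqref{nonres} and Kronecker's theorem, its closure
is a torus, namely the product of the invariant ellipses through the non-zero
components of $z$.

Each $E_i$ is $R$-invariant, and $R\ne\pm I$ on $E_i$ because $P\ne P^{-1}$
there. So each ellipse meets both $\{\sigma=0\}$ and $\{\zeta=0\}$.
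Consequently, the torus contains a point $(\sigma_0,0)$ with $\sigma_0\ne0$,
and the analytic function $\zeta$ does not vanish identically on it. The
required points are found near $(\sigma_0,0)$.

c) We use an argument of Furstenberg \cite{Fur}. Suppose that one of the two
subspaces has positive mass. Choose in it a subspace $Y$ of positive mass and
of minimal dimension. The subspaces $P^mY$ have equal masses, and two distinct
ones intersect in a null set. Therefore $P^mY=Y$ for some $m\ge1$.

Since $P^m$ has simple eigenvalues, the complexification of $Y$ contains an
eigenvector $w$ of $P$. As $Rw=\pm w$, we get $Pw=P^{-1}w$. So the eigenvalue
is $\pm1$, which contradicts \eqref{nonres}.
\hfill$\Box$

\subsection{Localisation on the boundary}

Fix a positive sequence $h=h_k\to0$. We usually omit the index $k$, and we pass
to subsequences without notice. A \emph{$c$-quasimode} is a sequence
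$v\in H^2(\Omega)\cap H^1_0(\Omega)$, bounded in $L^2$, such that
$$
\|(c^2h^2\Delta+1)v\|_{L^2(\Omega)}=o(h).
$$
Its \emph{boundary datum} is $g=h\,\partial_\bn v$. Take the origin inside
$\Omega$, so that $x\cdot\bn>0$. The multiplier $x\cdot\nabla\bar v$ gives
Rellich's identity
\begin{equation}
\label{rellich}
c^2\int_\Gamma(x\cdot\bn)\,|g|^2dS=2\|v\|^2_{L^2(\Omega)}+o(1).
\end{equation}
Thus $g$ is bounded in $L^2(\Gamma)$. It has a semiclassical measure $\nu$ on
$T^*\Gamma$, defined by $\langle\Op(a)g,g\rangle\to\int a\,d\nu$ for
$a\in C_c^\infty$.

We shall use operators on $L^2(\R^n)$ of the form
\begin{equation}
\label{FIO}
Uf(y)=(2\pi h)^{-n/2}\int e^{i\Phi(y,s)/h}\,b(y,s)f(s)\,ds .
\end{equation}
Here $\Phi$ is real and smooth, $\det\partial_y\partial_s\Phi(0,0)\ne0$, and
$b$ is smooth and supported in a sufficiently small neighbourhood of $(0,0)$.
Let $\kappa:(s,-\partial_s\Phi)\mapsto(y,\partial_y\Phi)$ be the associated
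canonical map. By Egorov's theorem (see \cite{Zw}), $U$ is uniformly bounded,
and for $a\in C_c^\infty$ or $a=1$
\begin{equation}
\label{egorov}
U^*\Op(a)U=\Op(w\cdot a\circ\kappa)+O(h),\qquad
w=|b|^2/|\det\partial_y\partial_s\Phi| .
\end{equation}
In this formula $w$ is regarded as a function of $(s,-\partial_s\Phi)$.

The next lemma is essentially contained in \cite{GL}. We give a proof, since
its formulae are needed later.

\begin{lemma}
\label{local}
\begin{itemize}
\item[a)] The measure $\nu$ is supported in $\{c|\eta|\le1\}$, and its total
mass is $\lim\|g\|^2$.
\item[b)] The set $\{(x,c\eta):(x,\eta)\in\supp\nu\}\cap B$ is invariant under
$\beta$ and $\beta^{-1}$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:}
a) We may take $c=1$. Fix $\delta>0$, and let $\phi$ be a finite combination of
eigenfunctions of $-h^2\Delta_\Gamma$ with eigenvalues at least $1+\delta$. It
suffices to show that $|\langle g,\phi\rangle|\le C_\delta h^{1/2}\|\phi\|$.

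Let $r$ be the distance to $\Gamma$. In a collar of $\Gamma$ set
$$
\psi=\chi(r)e^{-r\Lambda/h}\phi,\qquad \Lambda=(-h^2\Delta_\Gamma-1)^{1/2},
$$
where the cut-off $\chi$ equals one near $r=0$. Expanding in eigenfunctions, we
find
$$
\|\psi\|\le Ch^{1/2}\|\phi\|,\qquad
\|r\psi\|+\|rh\nabla\psi\|\le Ch^{3/2}\|\phi\| .
$$
Green's formula reads
$$
h\int_\Gamma g\bar\phi\,dS=\int_\Omega(h^2\Delta+1)v\;\bar\psi\,dx
+\int_\Omega\big(h^2\nabla v\cdot\nabla\bar\psi-v\bar\psi\big)\,dx .
$$
The first term on the right is $O(h^{3/2})\|\phi\|$. In the second term we
replace the Euclidean metric by the product metric of the collar. The two
differ by $O(r)$, and $v$ and $h\nabla v$ are bounded in $L^2$, so the error is
$O(h^{3/2})\|\phi\|$. Since $v=0$ on $\Gamma$, we can then integrate by parts.
What remains is the pairing of $v$ with
$(h^2\partial_r^2-\Lambda^2)\psi=[h^2\partial_r^2,\chi]e^{-r\Lambda/h}\phi$,
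which is exponentially small.

b) For $\omega\in{\rm S}^n$, Green's formula gives
$$
\mathcal Fg(\omega):=(2\pi ch)^{-n/2}\!\int_\Gamma
e^{-\frac{i x\cdot\omega}{ch}}g\,dS
=(2\pi ch)^{-n/2}\!\int_\Omega e^{-\frac{i x\cdot\omega}{ch}}\,
\frac{(c^2h^2\Delta+1)v}{c^2h}\,dx .
$$
The last integral operator is uniformly bounded from $L^2(\Omega)$ to
$L^2({\rm S}^n)$. To see this, write a cap of the sphere as a graph over a
hyperplane and apply Plancherel's theorem on the parallel slices of $\Omega$.
Hence $\mathcal Fg\to0$ in $L^2({\rm S}^n)$.

Consider an oriented chord. Choose coordinates $(s,x_d)$ in which it lies on
the $x_d$-axis and points upwards. For small $r$, the part of $\Gamma$ where
$|s|<r$ consists of two graphs $x^0(s)$ and $x^1(s)$, through the initial and
the final point of the chord. Take $\chi\in C_c^\infty(|s|<r)$ equal to one for
$|s|\le r/2$, and put
$$
g^i(s)=\chi(s)g(x^i(s)),\qquad \omega(y)=\big(y,\sqrt{1-|y|^2}\,\big).
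$$
Let $\chi_1(y)$ be a cut-off with small support, equal to one near $0$. Then
$$
\chi_1(y)\,\mathcal Fg(\omega(y))=U_0g^0+U_1g^1+\hbox{remainder},
$$
where $U_i$ has the form \eqref{FIO} with
$$
\Phi_i=-x^i(s)\cdot\omega(y)/c,\qquad
\partial_y\partial_s\Phi_i(0,0)=-I/c,
$$
and $b_i(0,0)$ equals $c^{-n/2}$ times the surface density at $s=0$.

The remainder is an integral over points with $|s|\ge r/2$. There the
$y$-gradient of the phase, which is $-(s-x_dy/\omega_d)/c$, has length at least
$r/(4c)$ if $\supp\chi_1$ is small. By non-stationary phase, the semiclassical
Fourier transform of the remainder is $O(h^\infty)$ near zero. We conclude that
\begin{equation}
\label{cancel}
\hbox{the semiclassical measure of $U_0g^0+U_1g^1$ vanishes near $(0,0)$.}
\end{equation}
So the measures of $U_0g^0$ and $U_1g^1$ coincide near $(0,0)$.

The map $\kappa_i$ sends $(x,\eta)$ to the pair $(y,y^*)$ which describes the
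oriented line through $x$ whose direction has tangential component $c\eta$.
Indeed, this line has direction $\omega(y)$ and meets $\{x_d=0\}$ at $-cy^*$.
Thus $\kappa_1^{-1}\kappa_0$ is the billiard map, written in the variable
$\eta=\zeta/c$. The weights $w$ in \eqref{egorov} are positive at the ends of
the chord, and the claim follows.
\hfill$\Box$

\medskip
Now let $v_j$ be $c_j$-quasimodes, $j=1,\dots,N$, with the same $h$, and with
boundary data $g_j$ and measures $\nu_j$. We say that they \emph{cancel} if
$$
g_1+\dots+g_N\longrightarrow0\quad\hbox{in }L^2(\Gamma).
$$
In that case $\|\Op(a)g_j\|\le\sum_{l\ne j}\|\Op(a)g_l\|+o(1)$ for all
$a\in C_c^\infty$. The supports $K_j=\supp\nu_j$ therefore satisfy
\begin{equation}
\label{cover}
K_j\subset\bigcup_{l\ne j}K_l,\qquad j=1,\dots,N.
\end{equation}
This is the form that the argument of \cite{Laz} takes on the boundary.

\subsection{Separation of supports}

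\begin{lemma}
\label{separation}
Let $\Omega$ be non-resonant. There is $\rho_1=\rho_1(\Omega,N)$ such that, if
$c_{j+1}\ge\rho_1c_j$ for all $j<N$, then the measures of any cancelling
quasimodes are supported in $\D\times\{0\}$.
\end{lemma}

\noindent{\bf Proof:}
Assume the contrary. Then there is a sequence of speeds with all
$c_{j+1}/c_j\to\infty$, and a corresponding sequence of supports $K_j$, not all
contained in $\D\times\{0\}$. Limits in this proof are taken along that
sequence. We only use \eqref{cover} and Lemma \ref{local}.

Put $e_j=\max_{K_j}|\eta|$, with $e_j=0$ if $K_j$ is empty, and $e=\max_je_j$.
If $e$ were zero, invariance would give $K_j\subset\D\times\{0\}$ for all $j$.
So $e>0$, and we may assume that $e_j/e\to\alpha_j$. By \eqref{cover}, at least
two of the $\alpha_j$ are equal to one. Let $i<l$ be the two largest indices
for which $\alpha_j>0$.

Since $c_le_l\le1$, we may assume that $c_le\to\alpha\in[0,\infty)$. Hence
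$c_je\to0$ for all $j<l$. We make three observations.

\begin{itemize}
\item[({\it i})] \emph{If $c_je\to0$, then $\dist(x,\D)\le Cc_je$ on $K_j$.}

This follows from invariance and Lemma \ref{geometry}~a).

\item[({\it ii})] \emph{If $c_je\to0$ and $\alpha_j>0$, then there is $p\in\D$
with the following property. For some pairs $(\sigma,\zeta)$ with $\sigma\ne0$,
and with $\zeta\ne0$ as small as we wish, there are points $(s,\eta)\in K_j$ in
the chart at $p$ such that}
\begin{equation}
\label{points}
\big(s/(c_je),\ \eta/e\big)\longrightarrow(\sigma,\zeta).
\end{equation}

Indeed, take points of $K_j$ with $|\eta|=e_j$. By ({\it i}) we may assume that
they tend to one point $(p,0)$, and that $(s,c_j\eta)/(c_je)\to z\ne0$. Apply
$\beta^{2m}$ to $(s,c_j\eta)$. This shows that $P^mz$ is a limit of the form
\eqref{points}, for each $m\in\Z$. By ({\it i}), the orbit $\{P^mz\}$ is
bounded. The set of such limits is closed, so Lemma \ref{geometry}~b) applies.

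\item[({\it iii})] \emph{If $(x,\eta)\in K_l$ and $\liminf|\eta|/e>0$, then
$\dist(x,\D)=O(c_ie)$.}

Indeed, by \eqref{cover} the point eventually belongs to some $K_j$ with
$j\ne l$ and $\alpha_j>0$. Then $j\le i$, and we use ({\it i}).
\end{itemize}

If $\alpha=0$, then ({\it ii}) with $j=l$ gives points of $K_l$ for which
$|\eta|$ is comparable to $e$ and $\dist(x,\D)$ is comparable to $c_le$. This
contradicts ({\it iii}). Hence $\alpha>0$.

Now apply ({\it ii}) with $j=i$. By ({\it i}), the points in \eqref{points}
eventually lie in no $K_j$ with $j<i$, because $\sigma\ne0$. They lie in no
$K_j$ with $\alpha_j=0$, because $\zeta\ne0$. By \eqref{cover} they belong to
$K_l$, and we have $(x,c_l\eta)\to(p,\alpha\zeta)$.

Take $\zeta$ so small that Lemma \ref{geometry}~a) applies. Then
$\beta(p,\alpha\zeta)=(x',\zeta')$ with $x'\notin\D$ and $\zeta'\ne0$. By
invariance, $K_l$ contains points whose base points tend to $x'$ and for which
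$|\eta|/e\to|\zeta'|/\alpha>0$. This again contradicts ({\it iii}).
\hfill$\Box$

\subsection{Concentration on double normals}

For a bounded sequence $f$ in $L^2(\R^n)$, put
$f_h(\sigma)=h^{n/4}f(h^{1/2}\sigma)$. For $Z=(\sigma,\eta)\in\R^{2n}$ define
$$
Wf(Z)=(2\pi)^{-n/2}\langle f_h,\varphi_Z\rangle,\qquad
\varphi_Z(\sigma')=\pi^{-n/4}e^{i\eta\cdot\sigma'-|\sigma'-\sigma|^2/2}.
$$
The map $W$ is an isometry into $L^2(\R^{2n})$.

We say that $f$ \emph{concentrates} if its semiclassical measure is
$(\lim\|f\|^2)\,\delta_{(0,0)}$. Equivalently, the integral of $|Wf|^2$ over
$\{|Z|>\delta h^{-1/2}\}$ tends to zero for each $\delta>0$. The
\emph{profile} of $f$ is the weak limit of $f_h$. If the profile is zero, then
$Wf\to0$ in $L^2_{\rm loc}$. In that case we define the \emph{angular measure}
of $f$ as the weak limit of the image of $|Wf|^2dZ$ under $Z\mapsto Z/|Z|$. Its
total mass is $\lim\|f\|^2$.

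For a symplectic matrix $S$, let $\widehat S$ be the corresponding metaplectic
operator \cite{Fol}. It is unitary and is defined up to a unimodular factor. It
acts on Wigner functions by composition with $S^{-1}$.

\begin{lemma}
\label{transport}
In \eqref{FIO} assume that $\nabla\Phi(0,0)=0$ and
$|b(0,0)|^2=|\det\partial_y\partial_s\Phi(0,0)|$, and put $S=d\kappa(0,0)$. If
$f$ concentrates with profile $F$, then $Uf$ concentrates, and its profile is a
unimodular multiple of $\widehat SF$. If $F=0$ and $f$ has angular measure
$\mu$, then $Uf$ has angular measure $S_*\mu$.
\end{lemma}

\noindent{\bf Proof:}
By \eqref{egorov}, $Uf$ concentrates and $U^*Uf-f\to0$. Up to a unimodular
factor we may assume that $\Phi(0,0)=0$. Let $\Phi_2$ be the quadratic part of
$\Phi$. By changing $\Phi$ outside the small support of $b$, we arrange that
$\Phi-\Phi_2$ has compact support and small second derivatives.

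In the rescaled variables $U$ has the kernel
$$
(2\pi)^{-n/2}e^{i\Psi(\sigma',\sigma)}b(h^{1/2}\sigma',h^{1/2}\sigma),\qquad
\Psi=h^{-1}\Phi(h^{1/2}\,\cdot\,).
$$
The derivatives of $\Psi$ of order at least two are bounded uniformly in $h$,
and $\Psi\to\Phi_2$.

Let $\mathcal K(Z',Z)$ be the kernel of $\mathcal K=WUW^*$. We estimate it as
in \cite{CNR}. Expand $\Psi$ to first order at the centres $(\sigma',\sigma)$
of the two Gaussians. This exhibits $\mathcal K(Z',Z)$ as the Fourier transform
of a function from a bounded set of the Schwartz space, evaluated at
$$
\Theta=\big(\eta'-\partial_{\sigma'}\Psi,\ -\eta-\partial_\sigma\Psi\big).
$$
The map $\Theta$ is a small Lipschitz perturbation of a linear map which is
invertible in $Z$ and in $Z'$ separately. Hence $|\Theta|$ is comparable to
$|Z'-\kappa_h(Z)|$, where $\kappa_h(Z)=h^{-1/2}\kappa(h^{1/2}Z)$ is uniformly
bi-Lipschitz. Thus, for every $M$,
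\begin{equation}
\label{kernel}
|\mathcal K(Z',Z)|\le C_M\big(1+|Z'-\kappa_h(Z)|\big)^{-M},\qquad
|\kappa_h(Z)-SZ|\le Ch^{1/2}|Z|^2 .
\end{equation}

For fixed $Z'$, dominated convergence shows that $\mathcal K(Z',\cdot)$
converges in $L^2$ to the kernel obtained with the phase $\Phi_2$ and the
constant amplitude $b(0,0)$. The operator with this phase and amplitude is
$\widehat S$, which proves the statement on profiles.

Let $F=0$. Take a Lipschitz function $a$ on the sphere and extend it as a
homogeneous function of degree zero. On the shell
$r\le|Z|\le\delta h^{-1/2}$, by \eqref{kernel},
$$
|a(Z')-a(SZ)|\le C\,\frac{|Z'-SZ|}{|SZ|}
\le C\Big(\frac{|Z'-\kappa_h(Z)|}{r}+\delta\Big).
$$
By Schur's test, the operator $a\mathcal K-\mathcal K(a\circ S)$ has norm at
most $C(r^{-1}+\delta)$ on functions supported in the shell. Outside the shell
$Wf$ tends to zero in $L^2$. Since $r$ and $\delta$ are arbitrary,
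$$
a\,WUf-\mathcal K\big((a\circ S)\,Wf\big)\longrightarrow0\quad\hbox{in }L^2 .
$$
Take the scalar product with $WUf$, and use
$\mathcal K^*WUf=WU^*Uf=Wf+o(1)$. The result is
$\int a\,|WUf|^2=\int(a\circ S)\,|Wf|^2+o(1)$, as required.
\hfill$\Box$

\medskip
For $p\in\D$, let $g_j^p$ denote the function $g_j$, cut off near $p$ and
written in the chart of Subsection \ref{orbits}. Put
$D_j(\sigma,\eta)=(\sigma,c_j\eta)$. The next lemma holds for arbitrary
distinct speeds.

\begin{lemma}
\label{angular}
Let $\Omega$ be non-resonant. Consider cancelling quasimodes whose measures
$\nu_j$ are all supported in $\D\times\{0\}$, and let $p\in\D$. Then each
$g_j^p$ concentrates with profile zero. Its angular measure $\mu_j$ has mass
$\nu_j(\{(p,0)\})$, and $(D_j)_*\mu_j$ is $P$-invariant. For every Borel set
$A\subset{\rm S}^{2n-1}$,
\begin{equation}
\label{triangle}
\mu_j(A)^{1/2}\le\sum_{l\ne j}\mu_l(A)^{1/2}.
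\end{equation}
\end{lemma}

\noindent{\bf Proof:}
Let $[p,q]$ be the double normal. By Lemma \ref{local}~a), the sequences
$g_j^p$ and $g_j^q$ concentrate.

Apply \eqref{cancel} to this chord with each of its two orientations, that is,
with $\omega^\pm(y)=(y,\pm\sqrt{1-|y|^2})$. The four operators $U_p^\pm$ and
$U_q^\pm$ so obtained satisfy the hypotheses of Lemma \ref{transport}, because
the chord is normal at both ends. The sums $U_p^\pm g_j^p+U_q^\pm g_j^q$
concentrate, and their measures vanish near the origin. Hence they tend to zero
in $L^2$.

If $S_p^\pm$ and $S_q^\pm$ are the linearised canonical maps, then
$$
(S_p^-)^{-1}S_q^-\,(S_q^+)^{-1}S_p^+=D_j^{-1}PD_j=:P_j .
$$
By Lemma \ref{transport}, the profile $F_j$ of $g_j^p$ is either zero or an
eigenfunction of $\widehat P_j$. If it is zero, then so is the profile of
$g_j^q$, and $\mu_j$ is $P_j$-invariant. We now show that $F_j=0$.

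The matrix $c_j^{-1/2}D_j$ is a symplectic dilation. So
$F_j(\sigma)=\tilde F_j(c_j^{-1/2}\sigma)$, where $\tilde F_j$ is zero or an
eigenfunction of $\widehat P$. There are two cases.

\begin{itemize}
\item[a)] \emph{$P$ has an eigenvalue $\lambda$ with $|\lambda|>1$.} Choose a
complex linear form $\ell\ne0$ with $\ell\circ P=\lambda\ell$. The Wigner
function of $\tilde F_j$ is $P$-invariant and square integrable. It therefore
has the same $L^2$ norm on each of the disjoint sets
$\{|\lambda|^m\le|\ell|<|\lambda|^{m+1}\}$, $m\in\Z$. Hence it vanishes.

\item[b)] \emph{All eigenvalues are unimodular.} Then $P$ is symplectically
conjugate to a product of plane rotations, whose metaplectic operator is
diagonal in the Hermite basis. By \eqref{nonres}, its eigenvalues are simple.
Thus $\tilde F_j$ is a multiple of the image of one Hermite function under a
fixed metaplectic operator. It follows that
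$$
F_j(\sigma)=\pi_j(\sigma)\,e^{-M\sigma\cdot\sigma/c_j},
$$
where $\pi_j$ is a polynomial and $M$ is a symmetric matrix, independent of
$j$, with positive definite real part. Cancellation gives $\sum_jF_j=0$. The
Gaussians have different rates of decay, so all $\pi_j$ vanish.
\end{itemize}

Finally, $\sum_jWg_j^p\to0$ in $L^2$. The triangle inequality gives
\eqref{triangle} with continuous non-negative weights in place of $A$. By
regularity of the measures it extends to Borel sets.
\hfill$\Box$

\subsection{Proof of the weak estimate}
\label{final}

\begin{lemma}
\label{time}
Suppose that $\Omega$ and the speeds are such that all cancelling quasimodes
tend to zero in $L^2(\Omega)$. Then there is $T$ for which \eqref{weak-ineq}
holds for every $V$.
\end{lemma}

\noindent{\bf Proof:}
First let $V=0$. For the energy norm, the generator is skew-adjoint with
compact resolvent, and its eigenvalues are $\pm ic_j\sqrt{\gamma_m}$. Put
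$\mathcal Cz=\sum_j\theta_j\partial_\bn u_j^0$. A $(\tau,\eps)$-\emph{packet}
is a combination of eigenvectors with eigenvalues in $i[\tau-\eps,\tau+\eps]$.

We use the criterion of \cite{RTTT} (see also \cite[Theorem 6.9.3]{TW}). It
concerns an admissible observation $\mathcal C'$ of a skew-adjoint generator
with compact resolvent. If there is $\eps>0$ such that
$\|\mathcal C'z\|\ge\eps\|z\|$ for all $\tau\in\R$ and all
$(\tau,\eps)$-packets $z$, then the system is exactly observable in some time.

We claim that $\mathcal C$ satisfies this inequality for $|\tau|\ge1/\eps$, if
$\eps$ is small. Otherwise there are $(\tau_k,1/k)$-packets with
$|\tau_k|\ge k$, $\|z\|_X=1$ and $\mathcal Cz\to0$. Put $h=1/|\tau_k|$ and
$v_j=\theta_ju_j^0/h$. The spectral localisation gives
$$
\|(c_j^2h^2\Delta+1)v_j\|\le \frac{Ch}k\,\|v_j\|,\qquad
C^{-1}\le\sum_j\|v_j\|^2\le C .
$$
Moreover $\sum_jg_j=\mathcal Cz\to0$. So the $v_j$ are cancelling quasimodes
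that do not all tend to zero, contrary to the hypothesis.

Let $\Pi$ be the spectral projection on the eigenvalues of modulus at most
$1/\eps+\eps$. The criterion applies to $\mathcal C'=(\mathcal C,\Pi)$. Since
$\|\Pi z\|_X\le C\|z\|_{X_{-1}}$, we obtain \eqref{weak-ineq}.

For general $V$, subtract from $u$ the uncoupled solution with the same data.
The difference has zero data and source $-Vu$. By \cite{LLT}, its normal
derivative is bounded in $L^2((0,T)\times\Gamma)$ by
$C\|Vu\|_{L^1(0,T;L^2)}\le C\|z\|_{X_{-1}}$. So \eqref{weak-ineq} persists with
the same $T$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{weak}:}
For each $p\in\D$, the $P$-invariant probability measures on the sphere form a
weakly compact set. By Lemma \ref{geometry}~c), there is $\delta>0$ such that
all of them, for all $p\in\D$, give mass at most $N^{-2}$ to the closed set
$$
\{|\zeta|\le\delta|\sigma|\}\cup\{|\sigma|\le\delta|\zeta|\}.
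$$
Put $\rho_0=\max(\rho_1,\delta^{-2})$, and consider cancelling quasimodes. By
Lemma \ref{separation} their measures are supported in $\D\times\{0\}$, so
Lemma \ref{angular} applies at each $p\in\D$. The cones
$$
A_j=\{\delta|\sigma|<c_j|\eta|<\delta^{-1}|\sigma|\}
$$
are pairwise disjoint, and $\mu_j$ has at most the fraction $N^{-2}$ of its
mass outside $A_j$.

Choose $j$ for which $\mu_j$ has the largest mass, say $m$. Then
\eqref{triangle} with $A=A_j$ gives
$$
(1-N^{-2})\,m\le\mu_j(A_j)\le(N-1)^2N^{-2}\,m .
$$
Since $N^2-1>(N-1)^2$, we get $m=0$. Hence all $\nu_j$ vanish. By Lemma
\ref{local}~a) and \eqref{rellich}, all $v_j$ tend to zero, and Lemma
\ref{time} ends the proof.
\hfill$\Box$

\section{Boundary observation of two waves in an ellipse}
\label{ellipse}

In an ellipse the billiard is integrable, and we can treat speeds which are
arbitrarily close to each other. Let $\Gamma$ be the curve
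$x(t)=(a\cos t,b\sin t)$, where $a>b>0$.

The double normals are the two axes. On the major axis
$G_p=G_q=1-2a^2/b^2<-1$, so $P$ is hyperbolic. On the minor axis
$G_p=G_q=\cos2\vartheta$, where $\vartheta=\arcsin(b/a)$, so $P$ has the
eigenvalues $e^{\pm4i\vartheta}$. The ellipse is therefore non-resonant exactly
when $\vartheta\notin\pi\Q$. This excludes only countably many eccentricities.

\begin{theorem}
\label{thm-ellipse}
Let $\Omega$ be a non-resonant ellipse, and let $N=2$. For every ratio
$\rho=c_2/c_1>1$ outside a countable set, the conclusions of Proposition
\ref{weak} and Theorem \ref{strong} hold. In particular, for $V=0$ the strong
inequality \eqref{strong-ineq} holds in some time, for all but countably many
$\rho$.
\end{theorem}

\noindent{\bf Proof:}
The proof of Theorem \ref{strong} uses only \eqref{weak-ineq}. So it suffices
to verify the hypothesis of Lemma \ref{time}. We do this in four steps.

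\smallskip
{\it Step 1: the billiard map.}
Put $\ell(t)=|x'(t)|$ and $\xi=\ell\zeta$. The chord from $t=m-\delta$ to
$t'=m+\delta$, where $0<\delta<\pi$, has direction $x'(m)/\ell(m)$. We also
have $x'(m\mp\delta)=x'(m)\cos\delta\pm x(m)\sin\delta$. Taking cross products
with the direction of the chord, we see that
$$
J=\ell^2-\xi^2
$$
has the same value $(ab\sin\delta/\ell(m))^2$ at both ends. Taking scalar
products instead, we obtain
\begin{equation}
\label{chord}
(\xi+\xi')^2=4y(1-\Lambda y),\qquad
(\xi'-\xi)^2=4\Lambda(y-b^2)(a^2-y),
\end{equation}
where $y=\ell(m)^2$ and $\Lambda=J/(ab)^2$.

The first integral $J$ takes values in $(0,a^2]$, and its critical values are
$b^2$ and $a^2$. A regular level consists of two circles. The map $\beta^2$
preserves each of them and commutes with the Hamiltonian flow of $J$. So it
acts on each circle as a rotation.

Let $Q$ consist of $0$, $b^2$, $a^2$ and the regular levels which carry a
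periodic point. This set is countable. Indeed, suppose that for some $k$ the
circles fixed pointwise by $\beta^{2k}$ accumulate at a regular level. Then
$\beta^{2k}$ is the identity by analyticity, which contradicts the
hyperbolicity of the major axis. On a level outside $Q$, every orbit of
$\beta^2$ is dense in its circle.

Let $\mathbb F\subset\C$ be the algebraic closure of the field generated by
$a$, $b$ and $Q$. It is countable, and from now on we assume that
$\rho\notin\mathbb F$.

\smallskip
{\it Step 2: irrational levels.}
Consider cancelling quasimodes. By \eqref{cover}, their measures have a common
support $K$. Use the coordinates $t$ and $\xi=c_1\ell|x'|^{-1}\eta_t$, where
$\eta_t$ is the component of $\eta$ along $dt$. The two billiard maps then have
the first integrals
$$
J_1=\ell^2-\xi^2,\qquad J_2=\ell^2-\rho^2\xi^2 .
$$
By Lemma \ref{local}, $J_2\ge0$ on $K$, and so $J_1\ge(1-\rho^{-2})b^2>0$
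there. If a point of $K$ has $J_i\notin Q$, then $K$ contains the whole
$J_i$-circle through that point.

The form $dJ_1\wedge dJ_2$ vanishes only where $\xi\,\ell'(t)=0$, and this set
meets every level curve in finitely many points. In particular, neither
integral is constant on an arc of a level curve of the other one.

We claim that $J_1$ and $J_2$ map $K$ into $Q$. If not, the preceding remarks
show that $J_1(K)\setminus Q$ is non-empty. Let $\alpha\in(0,a^2)$ be its
infimum. Then $K$ contains $J_1$-circles whose levels tend to $\alpha$ and
whose diameters are bounded below. Their Hausdorff limit contains an arc of
$\{J_1=\alpha\}$.

Choose on this arc a point where $dJ_1\wedge dJ_2\ne0$ and $J_2\notin Q$. The
$J_2$-circle through it lies in $K$ and crosses $\{J_1=\alpha\}$ transversally.
Hence $J_1(K)$ contains an interval around $\alpha$. As $Q$ is countable, this
contradicts the definition of $\alpha$.

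\smallskip
{\it Step 3: rational levels.}
Suppose that $(t,\xi)\in K$ with $\xi\ne0$. Let $(t',\xi')\in K$ be its image
under the first billiard map. We have
$$
(\rho^2-1)\,\xi^2=J_1-J_2\in\mathbb F\setminus\{0\},
$$
and likewise $(\rho^2-1)\,\xi'^2\in\mathbb F$. Therefore $\xi\notin\mathbb F$,
while $r=\xi'/\xi\in\mathbb F$.

In \eqref{chord} we have $\Lambda\in\mathbb F\setminus\{0\}$. The number $y$ is
transcendental over $\mathbb F$, since otherwise $\xi$ would belong to
$\mathbb F$. Elimination of $\xi$ gives
$$
(1-r)^2\,y(1-\Lambda y)=(1+r)^2\Lambda\,(y-b^2)(a^2-y),
$$
and this must be an identity between polynomials in $y$. The constant terms
give $r=-1$. But then the right side vanishes and the left side does not. Thus
$\xi=0$ on $K$, and by invariance $K\subset\D\times\{0\}$.

\smallskip
{\it Step 4: the axes.}
Apply Lemma \ref{angular} at a vertex. By \eqref{triangle}, the two angular
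measures are equal to a common measure $\mu$. Both $(D_1)_*\mu$ and
$(D_2)_*\mu$ are $P$-invariant.

On the major axis, invariant measures are carried by the two eigenlines of $P$.
By \eqref{P}, these are $\zeta=\pm k\sigma$ for some $k>0$. So $\mu$ is carried
by $\{c_1|\eta|=k|\sigma|\}$ and also by $\{c_2|\eta|=k|\sigma|\}$. Hence
$\mu=0$.

On the minor axis, $P$ is conjugate to an irrational rotation, so its invariant
measure of a given mass is unique. Thus $(D_1)_*\mu=(D_2)_*\mu$, and this
measure is invariant under ${\rm diag}(1,\rho)$. It is then carried by
$\{\sigma=0\}\cup\{\zeta=0\}$, and it vanishes by Lemma \ref{geometry}~c).

It follows that $\nu_1=\nu_2=0$. By Lemma \ref{local}~a) and \eqref{rellich},
both quasimodes tend to zero.
\hfill$\Box$

\section{Conclusion}

For a distributed control, the difference of speeds alone prevents cancellation
between the components. For a boundary control, the outcome depends on the
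shape of the domain. Exact simultaneous controllability fails in a ball for
every irrational ratio of speeds. With well separated speeds and no common
eigenfrequency, it holds in a residual set of strictly convex domains, and such
domains exist arbitrarily close to the ball.

We have not shown that the condition $c_{j+1}\ge\rho_0c_j$ can be dropped in a
generic domain. For two waves this requires an understanding of the compact
sets invariant under two billiard maps at once, which we have obtained only for
ellipses. For three or more waves with close speeds there is a further
difficulty. At an elliptic double normal the angular measures may overlap, and
\eqref{triangle} no longer forces them to vanish.

The threshold $\rho_0$ and the time $T$ come from compactness arguments, and we
have no explicit bounds for them. The control acts on the whole boundary, which
is what gives \eqref{cover}. It would be interesting to find a geometric
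condition for the control from a part of the boundary, and to treat domains
that are not convex.

\end{document}
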